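# Seven layers: the exact threshold for undecidability of origami tessellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hull and Zakharevich simulated Rule 110 by an origami tessellation with optional creases. We simulate every set of Wang tiles by a doubly periodic crease pattern that has no optional creases, has only vertices of degree four, and never stacks more than seven layers of paper. Ordinary flat-foldability is therefore coRE-complete for these patterns. Seven is optimal. With at most six layers, every flat-foldable doubly periodic pattern has a doubly periodic folded state, and flat-foldability is decidable.

## 1. Introduction

The *ply* of a crease pattern is the largest number of layers over a point after folding. It does not depend on the order of the layers.

### Previous results

- Hull and Zakharevich [7] built a tessellating cell that simulates Rule 110. It uses *optional* creases, which may be left unfolded. The input is a finite modification of the tessellation.
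- Assis [3] built logic gates from pleats and proposed a universal machine made from them.
- Eppstein [6, Theorems 6 and 7] strengthened [7] by proving flat-foldability undecidable without optional creases, with or without mountain/valley labels. His patterns are not periodic. They are self-similar, with infinitely many arbitrarily small creases in one square. He also gave a fixed such pattern for which extending a finite choice of folds is coRE-complete.
- For finite patterns, flat-foldability is NP-complete, by Bern and Hayes [5] as corrected by Akitaya et al. [1]. The constructions of [1] have ply 9 without labels and ply 25 with labels.

### New results

Throughout, every crease must be folded. Creases have no mountain/valley labels unless stated otherwise. A periodic input consists of a rational lattice and finitely many rational segments.

**Theorem 1.** From a finite set $\tau$ of Wang tiles one can compute, in polynomial time, a rational crease pattern invariant under a lattice $T\mathbb Z^2$, together with creases $\gamma_*$ and $\gamma_t$ for $t\in\tau$, such that:

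1. Every vertex has degree four, and the ply is at most 7.
2. In every folded state and for every $v\in\mathbb Z^2$, there is exactly one tile $t=t(v)$ for which $\gamma_t+Tv$ and $\gamma_*$ have opposite mountain/valley type.
3. The maps $v\mapsto t(v)$ that arise from folded states are exactly the tilings of the plane by $\tau$.

The local rule of any one-dimensional cellular automaton, including Rule 110, can be written as a Wang tile set.

**Theorem 2.** Consider a doubly periodic crease pattern of ply at most 6, with periodic mountain/valley labels on none, some or all of its creases. If it has a folded state, then it has a doubly periodic one. Flat-foldability of such patterns is decidable.

**Corollary 3.**

- **(a)** Flat-foldability of doubly periodic patterns of ply at most $p$ is decidable for $p\le6$ and coRE-complete for $p\ge7$.
- **(b)** Some doubly periodic pattern of ply 7 folds flat but has no computable folded state, and hence no doubly periodic one.
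- **(c)** For one fixed doubly periodic pattern of ply at most 7, it is undecidable whether finitely many prescribed mountain/valley labels extend to a folded state.
- **(d)** Flat-foldability of finite patterns on a square is NP-complete at ply 7, even if all interior vertices have degree four.

Part (d) lowers the bound 9 of [1], although our patterns are not box-pleated. For fully labelled tessellations we prove only the decidability statement of Theorem 2.

### Method and credit

We compose two fold maps. A *narrow* fold performs planar logic, and a *wide* fold lets signals cross. A perpendicular crossing of two pleats has nine layers. We instead cross a narrow pleat with a wide tapered one, which needs only seven.

Pleats as wires and triangle twists as gates come from [5]. The fact that oblique crossings need not transmit both signals comes from [1]. Reduction from Wang tiles is used in [6], a reference signal in [3], and parity constraints on layer orders in [11]. Our wide fold is a classical square-twist tessellation; see [8]. All the gadget properties we need are proved below.

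## 2. Folded states

A *crease pattern* is a locally finite straight-line graph in $\mathbb R^2=\mathbb C$, with no vertices of degree less than three. A *fold map* is a continuous map $f:\mathbb R^2\to\mathbb R^2$ that is an isometry on each closed face and changes orientation across each crease.

We consider only patterns that have a fold map, which amounts to Kawasaki's condition at every vertex. The map is then unique up to an isometry. All sector angles are less than $\pi$. So faces are convex, each side of a face is one crease, and two faces share at most one crease.

Write $\bar F=f(F)$. A face $F$ *covers* $z$ if $z$ is interior to $\bar F$. The ply is the largest number of faces covering a point.

A *folded state* orders each pair of faces that cover a common point, subject to three conditions.

- **(F1)** The faces covering any one point are linearly ordered.
- **(F2)** If $F,G$ share a crease and $H$ covers a point of its image, then $H$ is not between $F$ and $G$.
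- **(F3)** If the images of creases $FG$ and $F'G'$ share a segment, with all four faces on the same side of it, then the pairs $\{F,G\}$ and $\{F',G'\}$ do not alternate.

This is the standard definition [1, 7] in facewise form; compare [2]. We write $F<G$ when $F$ is below $G$. A mountain/valley label prescribes the order of the two faces at a crease. Reversing every comparison preserves (F1)–(F3).

The conditions are local in the image, and the overlap of two faces is connected. Hence folded states over open subsets of the image can be glued if they agree on overlaps. A violation persists along a segment, so a discrete set of points may be ignored when checking the conditions.

**Lemma 4 (pleats).** Suppose $B$ shares creases with $A$ and $C$. If $A$ covers a point of the image of $BC$, and $C$ covers a point of the image of $AB$, then $B$ is between $A$ and $C$.

*Proof.* The three faces cover a common point, and (F2) excludes $A$ and $C$ from the middle. ∎

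Call a face *positive* or *negative* according as $f$ preserves or reverses its orientation.

**Lemma 5.** Suppose a pattern of finite ply is invariant under a lattice $L$. After replacing $L$ by $2L$, there is an invertible linear map $M$ with $f(z+v)=f(z)+Mv$ for all $v\in L$. After reflecting the image if necessary, every generic point is covered by one more positive face than negative faces.

*Proof.* By uniqueness of fold maps, $f(z+v)=\rho(v)f(z)$ for commuting isometries $\rho(v)$. These preserve orientation for $v\in2L$.

Take a small disc $U$ inside a face. By finite ply and an area count, only finitely many of the discs $f(U+v)$ meet any bounded set. If some $\rho(v)$ were a nontrivial rotation, all the others would fix its centre, contradicting this finiteness. So $\rho(v)$ is translation by $Mv$ for a linear map $M$. The same finiteness shows that $M$ is invertible.

Finally $f-M$ is bounded, so $f$ is proper and has degree $\pm1$. ∎

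In this situation the overlapping pairs and the instances of (F1)–(F3) form finitely many $L$-orbits. They are computable from rational input. By compactness, a pattern with no folded state has a finite unsatisfiable set of constraints. Thus flat-foldability is in coRE.

## 3. Three triangle twists

Indices in this section are taken modulo 3. Fix $c\in\{\tfrac12,\tfrac32,3\}$ and put $\alpha=\operatorname{arccot}c$. Let
$$(d_0,d_1,d_2)=(-1,\,-i,\,1+i).$$
Let $P$ be a triangle with vertices $v_j$ and side vectors $e_j=v_{j+1}-v_j=(c+i)d_j$. Its angles at the $v_j$ are $\beta_1=\pi/2$ and $\beta_0=\beta_2=\pi/4$.

The *twist* has seven faces: $P$, three half-strips, and three outer faces,
$$D_j=[v_j,v_{j+1}]+\mathbb R_{\ge0}d_j,\qquad O_j=v_j+\operatorname{cone}(d_{j-1},d_j).$$
The half-strip $D_j$ has width $|d_j|$. The angles at $v_j$ are $\beta_j,\alpha,\pi-\beta_j,\pi-\alpha$, so a fold map exists.

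**Lemma 6.** In every folded state, $D_j$ is between $O_j$ and $O_{j+1}$. The possible comparisons among $O_0,O_1,O_2$ are exactly:

- for $c=\tfrac12$, the two linear orders with $O_1$ in the middle;
- for $c=\tfrac32$, all six linear orders;
- for $c=3$, all eight choices, including the two cyclic ones.

*Proof.* Keep $P$ fixed and put $u_j=(c+i)e_j$. Define affine coordinates by $z=v_j+a_je_j+b_ju_j$. Then
$$\bar D_j=\{0\le a_j\le1,\ b_j\ge0\},\qquad \bar O_j=\{a_{j-1}\le1,\ a_j\ge0\}.$$
Far along $\bar D_j$, Lemma 4 gives the first assertion.

After a similarity taking $(v_0,v_1,v_2)$ to $(i,0,1)$, we have
$$a_0=1-cx-y,\qquad a_1=x-cy,\qquad 2a_2=(c-1)(x-1)+(c+1)y.$$
Therefore
$$a_0+a_1+2a_2=2-c.\tag{1}$$

Let $\Pi_j=\{b_j\ge0\}$. This half-plane contains $P$ and $\bar D_j$. Measure directions at $v_j$ from $e_j$. Then $P$ occupies $[0,\beta_j]$, $\bar D_j$ lies in $[0,\alpha]$, and $\bar O_j$ occupies $[\alpha+\beta_j-\pi,\alpha]$. This gives two facts.

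- **(i)** If $\alpha<\beta_j$, then $\bar O_j,\bar D_j\subset\Pi_{j-1}$.
- **(ii)** If $\alpha+\beta_j<\pi$, the image of the crease $D_{j-1}O_j$ misses the interior of $\Pi_j$.

*Existence of linear orders.* Suppose $\alpha<\beta_m$. Use the order
$$O_{m-1}<D_{m-1}<O_m<D_m<P<D_{m+1}<O_{m+1}.$$
No two crease images share a segment, since $\alpha$ is not a multiple of $\pi/4$. So (F3) is vacuous. Also $\alpha+\beta_{m\pm1}<\pi$. Only three creases join nonconsecutive faces, and each satisfies (F2):

- $D_{m-1}P$ encloses $O_m,D_m$. By (i), neither covers a point of it.
- $D_mO_{m+1}$ encloses $P,D_{m+1}$. Their images lie in $\Pi_{m+1}$, so (ii) applies.
- $D_{m+1}O_{m-1}$ encloses $D_{m-1},O_m,D_m,P$. Their images lie in $\Pi_{m-1}$ by (i), so (ii) applies.

This order and its reverse give all the linear orders claimed.

*Existence of cyclic choices for $c=3$.* By (1), the three open sets $\{a_{j-1}<0\}$ cover the plane. Over the $j$th set the faces $O_{j-1},D_{j-1}$ are absent. There use
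$$O_j<D_j<O_{j+1}<D_{j+1}<P.$$
Only $D_jP$ joins nonconsecutive faces, and it satisfies (F2) by (i). The three orders agree on overlaps. They glue to a cyclic state, and reversal gives the other one.

*Necessity for $c=\tfrac32$.* By (1), there is a point with $a_0=a_1=a_2=\tfrac18$. All three outer faces cover it, so they are linearly ordered.

*Necessity for $c=\tfrac12$.* For $j=0,2$ we have $\beta_j<\alpha<\pi-\beta_j$. Hence $O_j$ covers points of both sides of $P$ at $v_j$. By (F2), it is above both or below both of $D_{j-1},D_j$. By the first assertion, it is above both or below both of the other outer faces. So $O_1$ is in the middle. ∎

## 4. The narrow fold

From now on, normalize the fold map of a twist so that it translates the outer faces. Every point then moves a bounded distance.

### Junctions

Let $\ell$ be large. Translate a twist so that its west pleat $D_0$ has midline $y=-\ell$ and its south pleat $D_1$ has midline $x=-\ell$. The line $x+y=0$ meets only the two creases along $D_2$, and meets them perpendicularly. Keep the part $x+y\le0$ and reflect it in that line.

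The result is a *junction of sign $\sigma=+1$*. It consists of two twists joined by a diagonal pleat. It has four *legs*, which are pleats of width one running north, south, east and west. Its mirror image under $x\mapsto-x$ has sign $\sigma=-1$. The east leg is displaced from the west leg by $2\sigma\ell$, and likewise the north leg from the south leg.

Give a vertical leg the value $+1$ if its east neighbouring face is above its west one, and $-1$ otherwise. Give a horizontal leg the value $+1$ if its north neighbouring face is above its south one, and $-1$ otherwise. Combining the conditions of Lemma 6 for the two twists gives the following relations.

| Type | $c$ | Relation on leg values |
|---|---|---|
| COPY | $1/2$ | $\xi_N=\xi_S=-\sigma\xi_E=-\sigma\xi_W$ |
| CLAUSE | $3/2$ | $\xi_S,\xi_E,-\xi_N,-\xi_W$ are not all equal |
| FREE | $3$ | none |

For COPY with $\sigma=+1$, the southwest and northeast faces both lie between the other two. For CLAUSE, the four leg values orient a 4-cycle on the outer faces. Its diagonal can be oriented to make both triangles acyclic exactly when the 4-cycle is not directed.

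### A grid of junctions

Let $(X_a)_{a\in\mathbb Z}$ be increasing, with gaps at least a large number $s$. Place a junction of any type near each point $(X_a,X_b)$.

In each group of indices $\{2p,2p+1\}\times\{2q,2q+1\}$, choose the sign at $(2p,2q)$ freely and complete the signs in a checkerboard pattern. Let the legs enter the group from the west and south along the grid lines. Translate each junction to continue its incoming legs. The displacements cancel, so the legs leave the group along the grid lines.

This defines a crease pattern on the plane. Its fold map $h$ can be taken to translate the outer face between columns $a,a+1$ and rows $b,b+1$ by $-(2a,2b)$.

**Lemma 7.** There are absolute integers $\ell,s$ for which the following hold.

1. The ply of $h$ is at most 7. Its crease images and overlaps lie within a bounded distance of the lines $x=X_a-2a$ and $y=X_b-2b$. Away from the junctions, the overlaps are disjoint strips with three layers.
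2. Let $V$ be an open convex set whose boundary has distance at least $s$ from the images of all triangles. Values on the legs over $V$ come from a folded state over $V$ if and only if they satisfy the relations of all junctions over $V$.

*Proof.* On $[X_a,X_{a+1}]\times[X_b,X_{b+1}]$, the map $h$ differs from translation by $-(2a,2b)$ by at most a constant independent of $\ell$ and $s$. Hence the preimage of every unit disc has diameter at most a constant $r_0$, also independent of $\ell$ and $s$. The same is true for a single twist.

Choose $\ell$ large compared with $r_0$, and $s$ large compared with $\ell$. Over each unit disc, $h$ is then a copy of part of the fold map of one twist. Away from the triangles it is a single layer or a single pleat. This proves the first statement.

A state of a pleat is determined by the order of its two outer faces. So states of the twists glue exactly when these orders agree along each pleat. Lemma 6 now gives the second statement. ∎

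## 5. The wide fold

Let $I=[-\frac12,\frac12]^2$. For $m,n\in\mathbb Z$ and $z\in I$, define an isometry on a square $S_{mn}$ by
$$g:\quad 1.1(m+in)+\Bigl(1+\tfrac{(-1)^{m+n}i}{10}\Bigr)z\ \longmapsto\ 0.9(m+in)+\Bigl(1-\tfrac{(-1)^{m+n}i}{10}\Bigr)z.$$

These squares meet at their corners. The gaps are rhombi with half-diagonals $1$ and $0.1$, centred at $1.1(m+\frac12,n+\frac12)$. The long diagonal is vertical when $m+n$ is even and horizontal otherwise.

On each rhombus, let $g$ reflect in the long diagonal and move the centre to $0.9(m+\frac12,n+\frac12)$. The definitions agree at the vertices, so $g$ is a fold map. All rhombi are equivalent under symmetries of the pattern.

Take a horizontal rhombus $R$ and put the centre of $\bar R$ at the origin. Call its adjacent squares $NE,NW,SE,SW$, and call the vertical rhombi north and south of it $R_N,R_S$. The images are:

| Face | Vertices of its image |
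|---|---|
| $R$ | $(\pm1,0),\ (0,\pm0.1)$ |
| $NE$ | $(0,-0.1),\ (1,0),\ (0.9,1),\ (-0.1,0.9)$ |
| $R_N$ | $(0,-0.1),\ (\pm0.1,0.9),\ (0,1.9)$ |

The other four are obtained by reflecting in the axes. Only these seven images meet $U_R=(-0.8,0.8)^2$. The corresponding sets $U_R$, over all rhombi, cover the plane. Thus $g$ has ply at most 7. The table also shows that no two crease images share a segment.

**Lemma 8.** Choose $\eta(R)=\pm1$ arbitrarily for each rhombus. There is a folded state of $g$ in which each horizontal rhombus lies between its northern and southern squares, with the northern ones on top exactly when $\eta(R)=+1$. The same holds for vertical rhombi, with east in place of north.

*Proof.* Over $U_R$, order the triple $NW,R_N,NE$ according to $\eta(R_N)$, and the triple $SW,R_S,SE$ according to $\eta(R_S)$. Put $R$ between the triples, which are ordered according to $\eta(R)$.

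Only the creases of $R$ can join nonconsecutive faces. The crease between $R$ and $NW$ can enclose only $R_N$ and $NE$. Its image is the segment from $(-1,0)$ to $(0,-0.1)$, and neither face covers a point of that segment. The other three creases are symmetric.

When two sets $U_R$ overlap, their lists of seven faces share either one square or one triple square–rhombus–square. Both lists order such a triple by the value of its rhombus. So the states glue. ∎

Let $\Sigma$ be the grid of lines $x\in1.1\mathbb Z$ and $y\in1.1\mathbb Z$. Each edge of $\Sigma$ joins the centres of two squares and crosses one half of a rhombus. We call that half a *rail*.

The edge crossing the east half of $R$ maps to the path with vertices
$$(0.45,-0.45),\quad p=(0.55,0.045),\quad p'=(0.55,-0.045),\quad(0.45,0.45).$$
Its three segments come from $SE$, $R$ and $NE$, respectively, and they have no common point.

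The path lies in $Z=(0.1,0.8)\times(-0.8,0.8)$. Over $Z$ only these three faces occur, and outside $\bar R$ there is a single layer. No other part of $g(\Sigma)$ meets $Z\cap\bar R$. By symmetry we obtain:

> **(★)** A point of $g(\Sigma)$ lies in the images of at most three faces. In at most two of these faces does its preimage lie on $\Sigma$. Near the image of the centre of a square there is only one layer.

## 6. Composing the folds

Fix an even integer $K$, to be chosen in Section 7. Scale the domain and image of $g$, and the grid $\Sigma$, by a large integer $\Lambda$. Define the narrow grid by
$$X_a-2a=1.1\Lambda m+ks\qquad(a=Km+k,\ 0\le k<K).$$

The junctions now form $K\times K$ *blocks*. Under $h$, block $(m,n)$ lands near the centre of the scaled square $S_{mn}$. Adjacent blocks are joined by $K$ *long legs*, which cross a rail. All crease images and overlaps of $h$ lie within a distance of $\Sigma$ that is independent of $\Lambda$.

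Set
$$f=g\circ h.$$
For large $\Lambda$, this is the fold map of a pattern whose vertices all have degree four. Each vertex comes from a vertex of $h$, a vertex of $g$, or a transverse crossing of two creases.

**The ply of $f$ is at most 7.** Away from $g(\Sigma)$ it equals the ply of $g$. Where $g$ has one layer, it is at most the ply of $h$. At every other point, (★) bounds it by $3+3+1$, once $\Lambda$ is large.

### Crossing one wide crease

A long leg crosses each of the two creases of its rail obliquely. Near one crossing there are six faces, three in each of two layers of $g$. After an affine change of coordinates, their images are the following subsets of $y\ge0$:
$$\bar A=\{x\le1+y\},\qquad \bar B=\{y\le x\le1+y\},\qquad \bar C=\{x\ge y\},$$
$$\bar A'=\{x\le1-y\},\qquad \bar B'=\{-y\le x\le1-y\},\qquad \bar C'=\{x\ge-y\}.$$
The creases $AA',BB',CC'$ map to the $x$-axis. The other creases are $AB,BC,A'B',B'C'$. Call $A$ and $C'$ the *obtuse* faces, after their angles at the crossing.

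**Lemma 9.** Up to reversal, the valid orders of these six faces are exactly

- **(I)** $A<B<C<C'<B'<A'$;
- **(II)** $C<B<A<A'<B'<C'$;
- **(III)** $A<A'<B'<B<C<C'$.

*Proof.* All six faces cover the interior of the triangle
$$\Delta=\{y\ge0,\ y\le x\le1-y\},$$
so they are linearly ordered. By Lemma 4, $B$ is between $A,C$, and $B'$ is between $A',C'$.

Near the axis, the image of $BC$ is covered by the other four faces. So $B,C$ are consecutive. Likewise $A',B'$ are consecutive. By (F3), either both or neither of $A,A'$ lie between $B,B'$, and the same holds for $C,C'$.

After reversal, assume that $\{B,C\}$ is below $\{A',B'\}$.

- If $B<C$, then $C$ and hence $C'$ lie between $B,B'$. This gives (I).
- If $C<B$ and $A'<B'$, then $A'$ and hence $A$ lie between $B,B'$. This gives (II).
- If $C<B$ and $B'<A'$, then neither $A$ nor $C'$ lies between $B,B'$. Since $B<A$ and $C'<B'$, this gives the reverse of (III).

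Conversely, all three orders satisfy (F3), and none of the six faces covers a point of the axis. In (I) and (II), every oblique crease joins consecutive faces. In (III), $AB$ encloses $A',B'$, which cover no point of $x=1+y$. Also $B'C'$ encloses $B,C$, which cover no point of $x=-y$. So (F2) holds. ∎

The lemma has two consequences. First, $A<A'$ if and only if $C<C'$, so it makes sense to say which layer is the lower one. Second, once that is fixed, exactly one of the four pairs of pleat values is excluded:

> **(†)** The obtuse face of the lower layer cannot be on top of its layer while the obtuse face of the upper layer is at the bottom of its layer.

### Crossing a rail

Each long leg is cut into three parts. Write their values as $\xi,\xi^\circ,\xi'$, from south to north or from west to east. The junctions at its two ends see the values $\xi$ and $\xi'$.

**Proposition 10.** Each rail has a fixed sign $\varepsilon$ such that the following holds. Every folded state of $f$ satisfies all junction relations, and gives each rail a value $\eta=\pm1$ such that every long leg crossing it satisfies
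$$(\xi,\xi')\ne(\varepsilon\eta,-\varepsilon\eta).\tag{2}$$
Conversely, values satisfying these conditions come from a folded state, provided the two rails of each rhombus have the same value.

*Proof.* By symmetry, we may describe the rail conditions on the east half of $R$.

*Necessity.* The junction relations follow from Lemma 7, applied inside each square.

Along the crease between $SE$ and $R$, Lemma 9 shows that the order of the two layers is unchanged across each long leg. The same holds along the crease between $R$ and $NE$. West of all the long legs of this rail, Lemma 4 puts the layer $R$ between the other two. So the three layers have one order along the rail. Let $\eta=+1$ if it is $SE<R<NE$, and $\eta=-1$ otherwise.

The rail tapers to the east. In the layer $R$, the west face of a leg is therefore obtuse at both crossings. In $SE$ and $NE$, the east face is obtuse. For $\eta=+1$, condition (†) excludes exactly
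$$(\xi,\xi^\circ)=(+1,+1)\qquad\text{and}\qquad(\xi^\circ,\xi')=(-1,-1).$$
A permissible $\xi^\circ$ exists if and only if $(\xi,\xi')\ne(+1,-1)$. Reversal gives the case $\eta=-1$. This proves (2), with $\varepsilon=+1$ for this rail.

*Sufficiency.* Choose a permissible $\xi^\circ$ for every long leg. Lemma 7 gives a state of $h$ with the chosen values over the interior of each face of $g$. Lemma 8 gives a state of $g$ with the chosen rail values.

Compare two overlapping faces of $f$ as follows. If they come from the same face of $g$, use the state of $h$. Otherwise use the state of $g$.

At each crossing, up to reversal, this produces (I), (II), or
$$A<B<C<A'<B'<C'.$$
In the last case, reverse the four comparisons between $\{B,C\}$ and $\{A',B'\}$ to obtain (III). These four pairs overlap only in the triangle $\Delta$ of that crossing. Over $\Delta$, the two layers contain only these six faces. The third layer is not between them, by (F2) for $g$.

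It remains to check (F1)–(F3) near an image point $z$. We may ignore the discrete set of points where crease images of $g$ meet. Group the faces present at $z$ by their face of $g$. Merge two groups if $z$ lies on the image of the crease between them, or in one of their triangles $\Delta$.

The groups are stacked without interleaving, in the order given by $g$. Every crease through $z$ joins faces in one group. It therefore suffices to check each group separately. A group is part of a state of $h$, or two faces at a single crease, or part of a valid configuration from Lemma 9. Each of these satisfies the conditions. ∎

## 7. Proof of Theorem 1

### A periodic constraint network

Introduce Boolean variables saying that tile $t$ is at position $v$. Require exactly one tile at each position and matching colours between neighbours. With auxiliary variables, these requirements become the translates of polynomially many clauses with three literals each.

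Represent values by $\pm1$. Add reference variables with
$$r(v)=r(v+(1,0))=r(v+(0,1)).$$
Interpret a literal as true when its value differs from the common value $r$. A clause then says that its three literals and $r$ are not all equal.

Draw this network periodically on the square grid, allowing wires to cross. Using separate rows and columns for variables and their occurrences gives a period $N$ of polynomial size. Each grid point is empty or is one of the following:

- a *connector*, which makes its wires equal up to prescribed signs;
- a not-all-equal constraint on four wires;
- a crossing.

Stretch the drawing so that $N$ is even and no two crossings are adjacent. Identify grid points with blocks and grid edges with rails.

### Nets, links and taps

Inside a block, a *net* is a tree of COPY junctions drawn along even-numbered rows and columns. Its *terminals* are long legs or legs of a CLAUSE junction. Different nets are disjoint, and they reach the boundary of the block only at terminals. CLAUSE junctions are placed where both indices are even. All remaining junctions are FREE.

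A net has exactly two assignments of values, which are negatives of each other. Passing straight through a COPY junction preserves the value for either $\sigma$. At a bend, the value is multiplied by $-\sigma$.

Bends and branch points have both indices even, so their signs can be chosen independently. By giving each terminal a bend of its own, we can prescribe the relative signs of all terminals of a net.

A *link* consists of two long legs across one rail. In each adjacent block, attach both to one net, with opposite signs. Their end values are then $(\xi,\xi')$ and $(-\xi,-\xi')$. Both satisfy (2) exactly when
$$\xi=\xi'.$$
Thus a link transmits a value and places no condition on the rail.

A *tap* also consists of two long legs. On the south side, attach both to one net with equal signs. On the north side, join them with opposite signs by a new net that has no other terminals. Their end values are $(\xi,\xi')$ and $(\xi,-\xi')$. Whatever $\xi'$ is, both satisfy (2) exactly when
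$$\xi=-\varepsilon\eta.$$
Thus a tap reads the rail.

### The blocks

Put a link on every grid edge used by the network.

- A connector block has one net joining its links with the required signs.
- A constraint block has one CLAUSE junction, joined to its four links by four nets with the required signs.
- A crossing block has three nets. The first joins the south and north links. The second joins the west link to a tap on the north rail, west of the north link. The third joins the east link to a tap on the same rail, east of the north link.

In a crossing block, the west and east values both equal $-\varepsilon\eta$. The north–south value is independent of $\eta$. So the block transmits two independent signals.

In every block, these nets can be drawn without crossings. This includes the small nets belonging to taps from the block below. There are finitely many block types. Hence one sufficiently large even $K$ accommodates all of them, with links and taps in fixed positions. Fix this $K$, and then fix $\Lambda$.

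By Proposition 10, every folded state solves the network.

Conversely, a solution of the network gives values to its nets and to the tapped rails. Choose the values of the small tap nets arbitrarily. No rhombus has two tapped rails, since crossings are not adjacent. So the rail values extend to one value per rhombus. Give every remaining leg the value $+1$, at both ends if it is long. These legs meet only FREE junctions. Proposition 10 now supplies a folded state.

The pattern has period $T=N(1.1\Lambda+2K)$ in both directions. It has $O(N^2)$ creases per period, and their rational coordinates are computable in polynomial time.

Finally, the value of a leg determines the types of its two creases, which are opposite. On legs carrying $r(0)$ and the tile variables at position $0$, choose $\gamma_*$ and $\gamma_t$ to be the creases that are mountains when the variable is $+1$. These creases have the required properties. ∎

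## 8. Proof of Theorem 2

Assume that the pattern has at least one crease and has a folded state. Normalize $L$ and $f$ as in Lemma 5. A generic point is covered by $k$ negative and $k+1$ positive faces, with $k\le2$.

A *literal* is an ordered pair $(F,G)$ of overlapping faces. Its value is $+1$ if $F<G$ and $-1$ otherwise. Its negation is $(G,F)$. An *equation* says that two literals have the same value. Each instance of (F2) can be written as an equation between $(F,H)$ and $(G,H)$.

### Stacks

A *stack* is a maximal set of faces covering a common point. It has one, three or five faces. Let $Q$ be the intersection of their images, a convex polygonal region.

Suppose a side of $Q$ lies along the image of a crease of a face in the stack. The face across that crease also covers points of $Q$, so by maximality it is in the stack.

Each side of $Q$ thus gives a matching of positive with negative faces. Call the side *single* or *double* according as the matching has one or two pairs. Unmatched faces cover the relative interior of the side. Different sides use different pairs, since two faces share at most one crease.

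Call a linear order of the stack *admissible* if, at every side, no unmatched face lies between a matched pair and no two matched pairs alternate.

Every instance of (F3) occurs at a side of a five-face stack. Hence an assignment of comparisons is a folded state exactly when it satisfies the (F2) equations and is admissible on every stack.

For a three-face stack, admissibility follows from the (F2) equations, because the equation at any one side already excludes a cyclic order.

**Lemma 11.** For a five-face stack with $Q$ bounded, admissibility is equivalent to a system of equations.

*Proof.* A set of at most two orders, together with their reverses, is defined by equations: equate every two literals that agree in both orders. The requirement that one set of faces lie entirely above or entirely below another is also defined by equations. We reduce every case to these two observations.

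Call the negative faces $D,D'$ and the positive faces $F_1,F_2,F_3$. There are six possible pairs, and $Q$ has at least three sides. The pair at a single side must be consecutive.

*Case 1: there is no double side.* The pairs form a bipartite graph with at least three edges on five vertices, so it has at most two components. The admissible orders list each component consecutively along a path, in either direction, and put the components in either order. This is defined by equations.

*Case 2: some single side uses a face that is unmatched at some double side.* Name the faces so that these sides are $\{D'F_3\}$ and $\{DF_1,D'F_2\}$. Up to reversal, they allow six orders:
$$\begin{array}{lll}
1.\ D\,F_1F_2D'F_3 & 2.\ F_1D\,F_2D'F_3 & 3.\ F_2D\,F_1D'F_3\\
4.\ F_2F_1D\,D'F_3 & 5.\ F_2D'F_3D\,F_1 & 6.\ F_2D'F_3F_1D.
\end{array}$$
A third side uses only the pairs $DF_2,DF_3,D'F_1$. The possibilities are:

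| Third side | Remaining orders |
|---|---|
| $\{DF_2\}$ | 2, 3 |
| $\{DF_3\}$ | 5 |
| $\{D'F_1\}$ | 3 |
| $\{DF_2,D'F_1\}$ | 2, 3 |
| $\{DF_3,D'F_1\}$ | 3, 5 |

So at most two orders are admissible up to reversal.

This case includes every stack with exactly two double sides. Such a stack also has a single side, whose positive face belongs to only two pairs and so cannot be matched at both double sides.

*Case 3: there is exactly one double side, and Case 2 fails.* The sides must be $\{DF_1,D'F_2\}$, $\{DF_2\}$ and $\{D'F_1\}$. The face $F_3$ is on top or at the bottom. Independently, the other four have order $DF_2D'F_1$ or $F_2DF_1D'$, up to reversal. This is defined by equations.

*Case 4: there are three double sides.* We show that this cannot occur. All six pairs are used, so $Q$ is a triangle. Both $\bar D$ and $\bar D'$ have a side along each side of $Q$, so both equal $Q$. Thus, in the unfolded paper, $D$ and $D'$ are triangles, each sharing one side with each $F_j$.

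Let $\Pi_j$ be the closed half-plane outside $D$ bounded by the line through $D\cap F_j$. By convexity, $F_j\subset\Pi_j$. Hence $D'$ has a vertex in $\Pi_i\cap\Pi_j$ for every $i\ne j$.

The triangles have disjoint interiors, so some nonzero linear function $\varphi$ satisfies $\max_{D'}\varphi\le\min_D\varphi$. Let $v$ be a vertex of $D$ maximizing $\varphi$, and let $i,j$ index its two sides. On $\Pi_i\cap\Pi_j$ we have $\varphi\ge\varphi(v)>\min_D\varphi$. This is a contradiction. ∎

### Unbounded faces

If $Q$ is unbounded, all faces of its stack are unbounded. An unbounded convex face has infinite area, so it must be invariant under some nonzero vector of $L$. Otherwise its translates would have disjoint interiors, and its area would be at most that of a fundamental domain.

Such a face is therefore an infinite strip. It cannot be a half-plane, which would overlap its own translates. All these strips are parallel, since they do not overlap. If strips occur, choose a basis $u,w$ of $L$ with $u$ parallel to them.

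### Constructing a periodic state

Identify literals using the (F2) equations, the equations of Lemma 11, and their negations. The equations can be chosen $L$-invariantly. Let $\Omega$ be the resulting set of classes. It has finitely many $L$-orbits, and negation commutes with the action of $L$.

A folded state is now a function $\Omega\to\{\pm1\}$ that changes sign under negation, respects the labels, and is admissible on the stacks of strips. Let $\lambda_0$ be the given state. We change it orbit by orbit, always treating an orbit together with its negative.

On orbits containing a labelled literal, keep $\lambda_0$. It is constant on each such orbit.

Next consider an unlabelled orbit $\omega$ that contains no pair of strips. The only condition on it is the change of sign under negation. If $-\omega\ne\omega$, assign $+1$ on $\omega$ and $-1$ on $-\omega$.

If $-\omega=\omega$, identify $\omega$ with a quotient group of $L$. Negation is translation by an element $a$ of order two, which is nonzero because $\lambda_0$ exists. Choose a finite quotient of this finitely generated abelian group in which $a$ remains nonzero. On that quotient choose a function that changes sign under translation by $a$, and pull it back. The result is doubly periodic.

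On every remaining orbit, $u$ acts trivially. So the orbit is finite, or is a copy of $\mathbb Z$ under $w$. Keep $\lambda_0$ on the finite orbits, and choose $q\ge1$ such that $qw$ fixes them pointwise.

The values still to be chosen form a bi-infinite sequence over a finite alphabet. They are subject to constraints of bounded range that are invariant under a shift by $q$. The state $\lambda_0$ gives one solution. In it, take two sufficiently long equal windows at positions congruent modulo $q$, and repeat the segment between their starting points. This gives a periodic solution.

There are finitely many orbits, so the resulting folded state is invariant under a finite-index sublattice of $L$.

To decide flat-foldability, search in parallel for a doubly periodic folded state and for a finite unsatisfiable set of constraints. Each candidate can be checked in finite time, by Lemma 5. One of the two searches succeeds. ∎

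## 9. Proof of Corollary 3

**(a)** Deciding whether a Wang tile set tiles the plane is coRE-complete [4]. Apply Theorems 1 and 2, and the remark after Lemma 5.

**(b)** Myers [9] constructed a tile set that tiles the plane but has no computable tiling. Apply Theorem 1. A computable folded state would give a computable tiling. By Theorem 2, the ply is exactly 7.

**(c)** There is a fixed tile set for which it is undecidable whether a finite partial tiling extends to the plane [10]. In its crease pattern, label $\gamma_*$ a mountain, and label $\gamma_t+Tv$ a valley whenever tile $t$ is prescribed at $v$. By Theorem 1 and reversal, the labels extend exactly when the partial tiling does.

**(d)** Membership in NP is standard [1, 2]. For hardness, apply Section 7 to a 3-CNF formula, with an independent copy of it in each period. Cut out a square of side $O(T)$ containing all faces of the blocks and rails of one copy.

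If the formula is satisfiable, a folded state of the plane restricts to the square. Conversely, the necessity argument of Proposition 10 is local, so any folded state of the square satisfies that copy of the formula. The pattern has polynomial size, interior vertices of degree four, and ply at most 7. ∎

## References

1. H. A. Akitaya, K. C. Cheung, E. D. Demaine, T. Horiyama, T. C. Hull, J. S. Ku, T. Tachi and R. Uehara, *Box pleating is hard*, JCDCGG 2015, LNCS 9943 (2016), 167–179.
2. H. A. Akitaya, E. D. Demaine and J. S. Ku, *Computing flat-folded states*, OSME 2024.
3. M. Assis, *An origami Universal Turing Machine design*, arXiv:2406.08490.
4. R. Berger, *The undecidability of the domino problem*, Mem. Amer. Math. Soc. 66 (1966).
5. M. Bern and B. Hayes, *The complexity of flat origami*, SODA 1996, 175–183.
6. D. Eppstein, *Computational complexities of folding*, arXiv:2410.07666.
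7. T. C. Hull and I. Zakharevich, *Flat origami is Turing complete*, arXiv:2309.07932.
8. R. J. Lang, *Twists, Tilings, and Tessellations*, CRC Press, 2018.
9. D. Myers, *Nonrecursive tilings of the plane. II*, J. Symbolic Logic 39 (1974), 286–294.
10. R. M. Robinson, *Undecidability and nonperiodicity for tilings of the plane*, Invent. Math. 12 (1971), 177–209.
11. *Finding some impossibility of flat-folding of given origami crease pattern by graphical representation: a polynomial-time detector via 2-XORSAT*, arXiv:2506.12659.
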